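\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\mathcal O}
\newcommand{\below}{\sqsubseteq}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\wa}{\mathord{\Uparrow}}
\DeclareMathOperator{\List}{List}
\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{L-domains and exponentials in univalent foundations}
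\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Jong and Escard\'o proved, constructively and predicatively, that the
exponential $E^D$ of two dcpos with small bases has a small basis if $E$ has all
small suprema. We determine how far this theorem extends. The exponential is
continuous whenever $E$ is an L-domain. The converse holds for algebraic $E$,
and holds for continuous $E$ under a fullness principle that follows from either
countable choice or impredicativity. If $E$ is bounded complete, we give an
explicit small basis without any decidability assumption. In particular, all
dcpos in the Scott model of PCF have small compact bases. For general L-domains,
the existence of small bases for exponentials is equivalent to a consequence of
set replacement that we call the covering principle. We show that this principle
is unprovable, even from univalence and propositional resizing.
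\end{abstract}

\noindent\textbf{Keywords:} domain theory, L-domain, cartesian closed category,
constructivity and predicativity, univalent foundations, set replacement.

\section{Introduction}

Continuous dcpos are not closed under exponentials, and finding subclasses that
are is a central problem of domain theory~\cite{AJ,Jung89,Jung90}. We study this
problem in the constructive and predicative univalent foundations in which de
Jong and Escard\'o~\cite{dJE} developed the theory of continuous and algebraic
domains. In that setting the carrier of a dcpo is usually large, and the
well-behaved dcpos are those with a \emph{small basis}.

\subsection{Exponentials and size}

Theorems~9.12 and~9.16 of~\cite{dJE} say that if $D$ and $E$ have small (compact)
bases and $E$ has all small suprema, then $E^D$ has a small (compact) basis. This
suffices for Scott's $D_\infty$, but not for the Scott model of PCF. The
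extension to bounded complete $E$ is left open in \cite[Section~10]{dJE}, where
it is expected to need decidability conditions on the bases. An explicit basis
for $E^D$ in the non-algebraic case is also asked for, after Theorem~9.16.

Classically, the right hypothesis is that $E$ is an \emph{L-domain}: each
principal ideal $\dn y$ is a complete lattice. Two obstacles appear in our
setting. The classical proofs that this hypothesis is necessary argue by
contradiction. Moreover, joins in an L-domain depend on the upper bound under
which they are taken. A step function is therefore no longer determined by a
finite list of steps, and it is unclear whether the step functions can be indexed
by a small type. We will see that the first obstacle can be overcome, while the
second is real.

\subsection{Contributions}

We call a dcpo an \emph{L-dcpo} if its principal ideals have finite joins. Two
size principles, both defined in Section~\ref{sec:principles}, occur in our
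results. The \emph{covering principle} says that the functions from a small type
to a quotient of a small type can be indexed by a small type. It follows from set
replacement, i.e.\ from the existence of small set quotients. \emph{Countable
fullness} is an instance of Aczel's fullness axiom. Neither is assumed unless we
say so.

\begin{main}\label{thm:A}
Let $D$ be a dcpo with a small basis, and let $E$ be an L-dcpo with a small basis.
\begin{enumerate}[(i)]
\item The exponential $E^D$ is a locally small, continuous L-dcpo.
\item If $E$ is bounded complete, then so is $E^D$, and $E^D$ has a small basis
  indexed by the consistent lists of steps.
\item If the covering principle holds, then $E^D$ has a small basis.
\end{enumerate}
If the given bases are compact, then $E^D$ is algebraic and the bases in (ii) and
(iii) are compact.
\end{main}

We prove (i)--(iii) assuming of $D$ only that its lattice of Scott opens has a
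small basis. The case $E=\Omega$ shows that this assumption is necessary for (ii)
and (iii). The next two theorems show that the remaining hypotheses are necessary
as well.

\begin{main}\label{thm:B}
Let $E$ have a small compact basis. Then $E^D$ is continuous for every $D$ with a
small basis if and only if $E$ is an L-dcpo. Under countable fullness, the same
holds for every $E$ with a small basis.
\end{main}

\begin{main}\label{thm:C}
The L-dcpos with small bases are closed under exponentials if and only if the
covering principle holds. This principle is not provable, even in the presence of
univalence and propositional resizing.
\end{main}

As a consequence, with small set quotients, the L-dcpos form a maximal cartesian
closed full subcategory of the dcpos with small compact bases
(Corollary~\ref{cor:maximal}). We do not know whether countable fullness can be
dropped from the second half of Theorem~\ref{thm:B}.

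\subsection{Related work}

L-domains were introduced independently by Coquand~\cite{Coquand} and
Jung~\cite{Jung89}, and Jung proved that they form a maximal cartesian closed
category~\cite{Jung89,Jung90}. Characterisations of L-domains by continuity of
function spaces, with core-compact spaces or a single countable domain as
exponents, are due to Liu and Liang~\cite{LL} and Lawson and Xu~\cite{LX}. Thus
Theorems~\ref{thm:A} and~\ref{thm:B} are known in classical set theory. We take
from this literature the step functions built from joins in principal ideals, and
the idea of testing against a poset in which two elements have infinitely many
upper bounds. Our contribution is to establish the results constructively and
predicatively. This requires the size analysis of Section~\ref{sec:bases} and the
direct arguments of Section~\ref{sec:converse}. Theorem~\ref{thm:C} has no
classical counterpart.

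Cartesian closed categories of presentations of domains have been constructed in
Martin-L\"of type theory by Hedberg~\cite{Hedberg}, using semilattices, and by
Valentini~\cite{Valentini}, using the information bases of~\cite{SVV}. The latter
present Scott domains, so the algebraic case of Theorem~\ref{thm:A}(ii) is a
counterpart for dcpos of Valentini's theorem. Spreen~\cite{Spreen} presents
L-domains by information systems with explicit consistency witnesses. In
predicative univalent foundations, Tosun~\cite{Tosun} studies Scott domains whose
definition includes a decidability condition.

The model for Theorem~\ref{thm:C} combines Shulman's semantics of univalent type
theory~\cite{Shulman} with the familiar closure properties of
$\neg\neg$-separated objects in a topos~\cite{Elephant}.

\subsection{Organisation}
\begin{description}
\item[\normalfont Section~\ref{sec:foundations}:] Conventions, the facts that we
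  use from~\cite{dJE}, and the two size principles.
\item[\normalfont Section~\ref{sec:opens}:] Scott opens and the hypothesis on $D$.
\item[\normalfont Section~\ref{sec:L}:] L-dcpos, step functions and
  Theorem~\ref{thm:A}(i).
\item[\normalfont Section~\ref{sec:bases}:] Small bases for exponentials, proving
  the rest of Theorem~\ref{thm:A}.
\item[\normalfont Section~\ref{sec:covering}:] Necessity and unprovability of the
  covering principle (Theorem~\ref{thm:C}).
\item[\normalfont Section~\ref{sec:converse}:] The characterisation of L-dcpos
  (Theorem~\ref{thm:B}) and maximality.
\end{description}

\section{Foundations}\label{sec:foundations}

\subsection{Conventions}

As in \cite[Section~2]{dJE}, we use intensional Martin-L\"of type theory with
$\mathbf 0$, $\mathbf 1$, $\N$, $+$, $\Sigma$, $\Pi$, identity types and universes
$\U_0,\U_1,\dots$. We assume function extensionality, propositional
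extensionality, and propositional truncations that preserve universe levels.
Lists are definable. ``There exists'' and ``or'' are always truncated. Bases and
the other data named in our hypotheses and conclusions are specified, unless we
call them unspecified.

Fix a universe $\V$. A type is \emph{small} if it is equivalent to a type in
$\V$, and we silently replace small types by their copies in $\V$. We write
$\Omega$ for the type of propositions in $\V$. A subset of $\{0,\dots,n-1\}$
always means a decidable one, and we write $S\subseteq n$.

\subsection{Dcpos with small bases}

A \emph{dcpo} is a poset with suprema of small directed families. Directed
families are inhabited by definition. Scott continuity, the way-below relation
$\ll$ and compactness all refer to small directed families. The exponential $E^D$
is the dcpo of Scott continuous maps, with order and directed suprema given
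pointwise. A dcpo is \emph{locally small} if $\below$ has small values.

\emph{Continuity data} assigns to each $x$ a small directed family of elements way
below $x$ with supremum $x$. It is \emph{algebraicity data} if these elements are
compact. A dcpo is \emph{continuous} (\emph{algebraic}) if it has unspecified
such data. A \emph{small basis} is a map $\beta:B\to E$ with $B:\V$ such that,
for each $x$, the propositions $\beta b\ll x$ are small and the $\beta b$ way
below $x$ form a directed family with supremum $x$. It is \emph{compact} if every
$\beta b$ is.

We use the following results of~\cite{dJE}, mostly without comment.

\begin{proposition}\label{prop:facts}\leavevmode
\begin{enumerate}[(i)]
\item In a locally small dcpo with continuity data, $\ll$ has small values
  (Proposition~6.13).
\item A dcpo with a small basis $\beta$ is locally small, and $x\below y$ holds
  if and only if $\beta b\ll x$ implies $\beta b\ll y$ for all $b$. If
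  $x_i\ll y$ for $i<n$, where $n\geq0$, then there exists $b$ with $\beta b\ll y$
  and $x_i\ll\beta b$ for all $i<n$ (Lemmas~7.4 and~7.6, Proposition~7.5).
\item If $D$ has a small basis and $E$ is locally small, then $E^D$ is locally
  small (Proposition~7.9).
\item For a small preorder $P$, the $\V$-valued ideals form a dcpo $\Idl(P)$ in
  which directed suprema are unions and the principal ideals are a small compact
  basis. Restriction to principal ideals identifies $E^{\Idl(P)}$ with the poset
  of monotone maps $P\to E$ (Lemmas~8.4 and~8.7, Theorems~8.13 and~8.14).
\item The dcpo $\Omega$ and the lifting $\mathcal L(X)$ of a set $X:\V$ have
  small compact bases (Examples~7.15 and~7.16).
\end{enumerate}
\end{proposition}

All our bases are obtained from the next lemma, a variant of
\cite[Lemma~7.7]{dJE}.

\begin{lemma}\label{lem:criterion}
Let $Z$ be a locally small dcpo with continuity data $(\alpha_z)_{z:Z}$, and let
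$\gamma:C\to Z$ with $C:\V$. If every $\alpha_z(i)$ is in the image of $\gamma$,
then $\gamma$ is a small basis. If moreover every $\alpha_z(i)$ is compact, then
restricting $\gamma$ to those $c$ with $\gamma c$ compact gives a small compact
basis.
\end{lemma}
\begin{proof}
The way-below relation is small by Proposition~\ref{prop:facts}(i). The family of
all $\gamma c\ll z$ includes every $\alpha_z(i)$, so it is inhabited and has
supremum $z$. Any two of its members lie below some $\alpha_z(i)$, so it is
directed. Compactness is a small proposition, so for the last claim the same
argument applies to the restriction.
\end{proof}

\subsection{Two size principles}\label{sec:principles}

For a $\V$-valued equivalence relation $\sim$ on $Y:\V$, let $Y/{\sim}$ be the set
of equivalence classes. As a subtype of $Y\to\Omega$, it lives in $\V^+$.

\begin{definition}[Covering principle]
The \emph{covering principle} assigns to all $X,Y:\V$ and every $\V$-valued
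equivalence relation $\sim$ on $Y$ a type $T:\V$ and a surjection
$T\to(X\to Y/{\sim})$.
\end{definition}

If $\pi$ is a map from $Y:\V$ to a set with small identity types, then $\im\pi$
is the quotient of $Y$ by the kernel of $\pi$. So the principle also provides a
surjection from a small type onto $X\to\im\pi$. Set replacement~\cite{small}
makes such images small, and hence implies the covering principle.

\begin{definition}[Countable fullness]
A relation $r:\N\to\N\to\Omega$ is \emph{total} if for each $m$ there exists $k$
with $r(m,k)$. \emph{Countable fullness} says that there exists a family
$(r_j)_{j:I}$ of total relations, with $I:\V$, such that every total relation
contains some $r_j$.
\end{definition}

This is the instance for $\N$ of the fullness axiom of constructive set
theory~\cite{AR}. It follows from countable choice, by taking the graphs of
functions $\N\to\N$. It also holds if $\Omega$ is small, by taking all total
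relations.

\section{Scott opens}\label{sec:opens}

The exponent $D$ will enter our constructions only through its \emph{(Scott)
opens}, the elements of $\Op D:=\Omega^D$. These are the $\V$-valued upper sets
$U$ such that a directed family with supremum in $U$ has a member in $U$. Opens
are closed under small unions and finite intersections. If $D$ has a small basis,
then $\wa x:=\{y\mid x\ll y\}$ is open, by interpolation.

\begin{definition}[Small generating family]
A family $O:A\to\Op D$ with $A:\V$ is a \emph{small generating family} if, for
every open $U$, the propositions $O_a\ll U$ are small and $U$ is the union of
those $O_a$ with $O_a\ll U$. It is \emph{compact} if every $O_a$ is a compact
element of $\Op D$.
\end{definition}

\begin{lemma}\label{lem:opens}\leavevmode
\begin{enumerate}[(i)]
\item A dcpo $D$ has a small generating family if and only if $\Op D$ has a small
  basis.
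\item If $\delta:A\to D$ is a small (compact) basis, then $a\mapsto\wa\delta a$
  is a small (compact) generating family.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A small basis of $\Op D$ is a small generating family. Conversely, given $O$,
we have $U\subseteq U'$ if and only if $O_a\ll U$ implies $O_a\ll U'$ for all
$a$. So $\Op D$ is locally small. A finite union of opens way below $U$ is way
below $U$, so the finite unions of the $O_a\ll U$ give continuity data. Now apply
Lemma~\ref{lem:criterion} to the map $\List(A)\to\Op D$ that takes unions.

(ii) An open $U$ is the union of the $\wa\delta a$ with $\delta a\in U$. Each of
these is way below $U$, because an open containing $\delta a$ includes
$\wa\delta a$. Taking finite unions gives continuity data for $\Op D$. By
Proposition~\ref{prop:facts}(iii) and~(i), its way-below relation is small.
Finally, if $\delta a$ is compact, then $\delta a\in\wa\delta a$, and so
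$\wa\delta a$ is compact.
\end{proof}

Given a small basis $\beta:B\to E$, a map $f:E^D$ and $c:B$, we write
\[
  f^*(c):=\{x:D\mid\beta c\ll f(x)\}.
\]
This is an open of $D$. If $f\below\bigsqcup_k f_k$ for a directed family
$(f_k)$, then $f^*(c)\subseteq\bigcup_k f_k^*(c)$, because $\wa\beta c$ is open.

\begin{lemma}\label{lem:locsmall}
If $D$ has a small generating family and $E$ has a small basis, then $E^D$ is
locally small.
\end{lemma}
\begin{proof}
We have $f\below g$ if and only if $f^*(c)\subseteq g^*(c)$ for all $c:B$, and
$\Op D$ is locally small.
\end{proof}

\section{L-dcpos and step functions}\label{sec:L}

\subsection{L-dcpos}

\begin{definition}[L-dcpo, bounded completeness]
A dcpo is an \emph{L-dcpo} if each poset $\dn y=\{x\mid x\below y\}$ has a least
element and binary joins. It is \emph{bounded complete} if it is pointed and any
two elements with an upper bound have a join.
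\end{definition}

We do not require L-dcpos to be pointed. In an L-dcpo, every small family $(e_i)$
in $\dn y$ has a join $\bigvee^y_i e_i$ in $\dn y$, namely the directed supremum
of its finite joins. A bounded complete dcpo is an L-dcpo in which
$\bigvee^y_i e_i$ is the supremum in the whole dcpo.

\begin{lemma}\label{lem:local}
In an L-dcpo, let $y$ and $z$ be upper bounds of a small family $(e_i)$. If $y$
and $z$ have a common upper bound, then
$\bigvee^y_i e_i=\bigvee^z_i e_i\below z$.
\end{lemma}
\begin{proof}
Let $y,z\below w$. Then $\bigvee^w_i e_i$ lies in $\dn y$, so it is also the least
upper bound of the family there. The same holds for $z$.
\end{proof}

\begin{lemma}\label{lem:expL}
If $E$ is an L-dcpo, or is bounded complete, then so is $E^D$ for every dcpo $D$.
\end{lemma}
\begin{proof}
For finitely many $g_i\below f$, put $s(x):=\bigvee^{f(x)}_i g_i(x)$. If
$x\below x'$, then $s(x)=\bigvee^{f(x')}_i g_i(x)\below s(x')$ by
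Lemma~\ref{lem:local}. If $x=\bigsqcup_k x_k$ is a directed supremum, then
$\bigsqcup_k s(x_k)$ is below $s(x)$ and above each $g_i(x)$, so it equals
$s(x)$. Thus $s$ is Scott continuous, and it is the join of the $g_i$ in $\dn f$.
If $E$ is bounded complete, then $s$ is their join in $E^D$, and $E^D$ is pointed.
\end{proof}

The following L-dcpos will be used to prove that our hypotheses are necessary.

\begin{definition}[$K_0$, $K_2$]
Let $\sim$ be a $\V$-valued equivalence relation on $X:\V$, regarded as a
preorder. Put $K_0(X,\sim):=\Idl(X,\sim)$. Let $K_2(X,\sim)$ be the ideal
completion of the preorder obtained by adding two incomparable elements $p_0,p_1$
below all of $X$, and then a least element $o$. We write $K_n(X)$ when $x\sim x'$
is $\|x=x'\|$.
\end{definition}

\begin{lemma}\label{lem:K}
Both $K_0(X,\sim)$ and $K_2(X,\sim)$ are L-dcpos with small compact bases, and the
latter is pointed.
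\end{lemma}
\begin{proof}
The bases come from Proposition~\ref{prop:facts}(iv). The elements of
$K_0(X,\sim)$ are the equivalence classes, so its order is discrete. The least
element of $K_2(X,\sim)$ is $\{o\}$. Given ideals $I,J\subseteq M$, consider the
lower set
\[
  H:=I\cup J\cup\{z\in M\mid p_0\in I\cup J\text{ and }p_1\in I\cup J\}.
\]
Any two elements of $X$ that lie in $M$ are equivalent. Hence two elements of $H$
are either comparable or are $p_0$ and $p_1$, and in the latter case $H=M$. So $H$
is an ideal. If an ideal $L\subseteq M$ contains $p_0$ and $p_1$, then it contains
an element of $X$, which is a greatest element of $M$, so that $L=M$. It follows
that $H$ is the join of $I$ and $J$ in $\dn M$.
\end{proof}

\subsection{Step functions}\label{sec:step}

Until the end of Section~\ref{sec:bases}, fix a dcpo $D$ with a small generating
family $O:A\to\Op D$, and an L-dcpo $E$ with a small basis $\beta:B\to E$. We speak
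of \emph{the compact case} if both $O$ and $\beta$ are compact. By
Lemma~\ref{lem:opens}, this covers the hypotheses of Theorem~\ref{thm:A}.

\begin{definition}[Admissible list, $s^f_l$]
A list $l=(a_i,c_i)_{i<n}$ in $A\times B$ is \emph{admissible} for $f:E^D$ if
$O_{a_i}\ll f^*(c_i)$ for all $i<n$. Its \emph{step function} is then
\[
  s^f_l(x):=\bigvee\nolimits^{f(x)}\{\beta c_i\mid i<n,\ x\in O_{a_i}\}.
\]
\end{definition}

The family on the right is small, and lies in $\dn f(x)$ by admissibility. We do
not need to decide whether $x\in O_{a_i}$.

\begin{lemma}\label{lem:step}
The map $s:=s^f_l$ is Scott continuous and $s\ll f$. In the compact case, $s$ is
compact.
\end{lemma}
\begin{proof}
Monotonicity follows from Lemma~\ref{lem:local}, as the $O_{a_i}$ are upper sets.
Let $x=\bigsqcup_k x_k$ be a directed supremum and put
$z:=\bigsqcup_k s(x_k)\below s(x)$. If $x\in O_{a_i}$, then some $x_k$ is in
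$O_{a_i}$, so $\beta c_i\below z$. Hence $s(x)\below z$, proving continuity.

Suppose $f\below h=\bigsqcup_k f_k$ with $(f_k)$ directed. Then
$O_{a_i}\ll f^*(c_i)\subseteq\bigcup_k f_k^*(c_i)$, so there is a single $k$ with
$O_{a_i}\subseteq f_k^*(c_i)$ for all $i<n$. For every $x$, the element $f_k(x)$
is thus an upper bound of the family defining $s(x)$. Since
$f(x),f_k(x)\below h(x)$, Lemma~\ref{lem:local} gives $s(x)\below f_k(x)$. So
$s\ll f$.

In the compact case, $O_{a_i}\ll O_{a_i}\subseteq s^*(c_i)$, so $l$ is admissible
for $s$. Since $s\below f$, Lemma~\ref{lem:local} gives $s^s_l=s$. Hence $s\ll s$
by the previous paragraph.
\end{proof}

\begin{theorem}\label{thm:cont}
The step functions $s^f_l$, for $l$ admissible for $f$, are continuity data for
the locally small L-dcpo $E^D$. In the compact case they are algebraicity data.
\end{theorem}
\begin{proof}
The admissible lists form a small type. It contains the empty list and is closed
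under concatenation, so the family is directed. If $\beta c\ll f(x)$, then there
exists $a$ with $x\in O_a\ll f^*(c)$, and the list with the single entry $(a,c)$
gives a step function whose value at $x$ is above $\beta c$. So the family has
supremum $f$. The rest is Lemmas~\ref{lem:locsmall}, \ref{lem:expL}
and~\ref{lem:step}.
\end{proof}

\section{Exponentials with small bases}\label{sec:bases}

By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:cont}, a small basis for $E^D$
is obtained from any small family of Scott continuous maps that includes all the
$s^f_l$. The difficulty is that $f$ ranges over a large type.

For a list $l=(a_i,c_i)_{i<n}$ and $S\subseteq n$, we write
\[
  O_S:=\bigcap_{i\in S}O_{a_i},\qquad
  B_S:=\{d:B\mid\beta c_i\below\beta d\text{ for all }i\in S\}.
\]
If $l$ is admissible for $f$ and $x\in O_S$, then $\beta c_i\ll f(x)$ for all
$i\in S$. So by interpolation
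\begin{equation}\label{eq:cover}
  O_S\subseteq\bigcup_{d\in B_S}f^*(d).
\end{equation}

\subsection{Bounded complete codomains}

When $E$ is bounded complete, the dependence on $f$ disappears.

\begin{definition}[Consistent list]
A list $l=(a_i,c_i)_{i<n}$ is \emph{consistent} if, for every $S\subseteq n$ such
that $O_S$ is inhabited, $B_S$ is inhabited.
\end{definition}

\begin{theorem}\label{thm:bc}
Let $E$ be bounded complete. For each consistent list $l$, the formula
\[
  \sigma_l(x):=\bigvee\{\beta c_i\mid i<n,\ x\in O_{a_i}\}
\]
defines a Scott continuous map, and these maps form a small basis of the bounded
complete dcpo $E^D$. In the compact case this basis is compact.
\end{theorem}
\begin{proof}
Consistency says that each $O_S$ is included in the constant open whose value is
the small proposition ``$B_S$ is inhabited''. As $\Op D$ is locally small, the
consistent lists form a small type.

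Let $l$ be consistent and $x:D$. For each $S$ with $x\in O_S$, the finite family
$(\beta c_i)_{i\in S}$ is bounded and so has a join. These joins form a small
directed family, because the subsets $S$ in question include $\emptyset$ and are
closed under binary unions. Its supremum is the required $\sigma_l(x)$. The map
$\sigma_l$ is Scott continuous because the $O_{a_i}$ are open.

If $l$ is admissible for $f$, then it is consistent by~\eqref{eq:cover}, and
$s^f_l=\sigma_l$. So Lemma~\ref{lem:criterion} applies. In the compact case, every
consistent $l$ is admissible for $\sigma_l$, so $\sigma_l$ is compact by
Lemma~\ref{lem:step}.
\end{proof}

If $D$ has a small basis $\delta$, the basis elements are simply
$x\mapsto\bigvee\{\beta c_i\mid\delta a_i\ll x\}$. This gives the explicit
description asked for in~\cite{dJE}.

\begin{corollary}
Every dcpo in the Scott model of PCF~\cite{PCF} is bounded complete and has a
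small compact basis.
\end{corollary}
\begin{proof}
Here $\V=\U_0$, and the dcpos are generated from $\mathcal L(\N)$ by exponentials.
The lifting is bounded complete: if partial elements with domains of definition
$P$ and $Q$ lie below $z$, then their join is the restriction of $z$ to
$P\vee Q$. Now use Proposition~\ref{prop:facts}(v), Theorem~\ref{thm:bc} and
induction on types.
\end{proof}

\subsection{Arbitrary L-dcpos}

In general, $s^f_l$ depends on which join of $(\beta c_i)_{i\in S}$ is selected at
each point of $O_S$. The selection is locally constant, so on an open way below
$O_S$ it can be described by a finite list. We cannot choose such descriptions
simultaneously, but we can record them up to equivalence. This is where the
covering principle enters.

\begin{definition}[Table]
A \emph{table} is a map $U:B\to\Op D$. It is \emph{directed} if for every $x:D$
the family of all $\beta c$ with $x\in U(c)$ is directed. In that case we write
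$\langle U\rangle(x)$ for the supremum of this family.
\end{definition}

\begin{lemma}\label{lem:tables}
Equality and directedness of tables are small propositions. If $U$ is directed,
then $\langle U\rangle$ is Scott continuous. For $g:E^D$, the table $g^*$ is
directed and $\langle g^*\rangle=g$.
\end{lemma}
\begin{proof}
Equality is mutual inclusion at each $c:B$. Directedness says that
$D\subseteq\bigcup_c U(c)$ and that, for all $c,c':B$,
\[
  U(c)\cap U(c')\subseteq\bigcup\{U(d)\mid\beta c,\beta c'\below\beta d\}.
\]
These conditions are small because $\Op D$ is locally small. Scott continuity
holds because each $U(c)$ is open, and the last claim holds because $\beta$ is a
basis.
\end{proof}

\begin{theorem}\label{thm:cover}
Under the covering principle, $E^D$ has a small basis, which is compact in the
compact case.
\end{theorem}
\begin{proof}
Let $M$ be the small type of pairs consisting of $d:B$ and a list of indices $b:B$
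with $\beta b\below\beta d$. For $m:M$, let $\mu(m)$ be the join of the listed
elements in $\dn\beta d$. Put $Y:=A\times\List(A\times M)$, and define a map $\pi$
from $Y$ to tables by
\[
  \pi(a,r)(c):=O_a\cap\bigcup\{O_{a'}\mid(a',m)\text{ is an entry of }r
  \text{ and }\beta c\ll\mu(m)\}.
\]
For a list $l$ of length $n$, let $X_l$ be the small type of pairs $(S,a)$ with
$S\subseteq n$ and $O_a\ll O_S$. A function $t:X_l\to\im\pi$ determines a table
\[
  U_t(c):=\bigcup_{(S,a):X_l}t(S,a)(c).
\]
The covering principle gives types $T_l:\V$ and surjections
$\theta_l:T_l\to(X_l\to\im\pi)$. By Lemma~\ref{lem:tables}, the pairs $(l,\tau)$
with $\tau:T_l$ and $U_{\theta_l(\tau)}$ directed form a small type. It indexes
the family of Scott continuous maps $\langle U_{\theta_l(\tau)}\rangle$. To see
that this family includes every step function, it suffices to construct, for $l$
admissible for $f$, a function $t$ with $U_t=(s^f_l)^*$.

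For $x\in O_S$, put $j_S(x):=\bigvee^{f(x)}_{i\in S}\beta c_i$. For $d\in B_S$,
let $m_{S,d}:M$ consist of $d$ and the list $(c_i)_{i\in S}$.
Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:const}
  j_S(x)=\mu(m_{S,d})\quad\text{for all }x\in O_S\cap f^*(d).
\end{equation}
For $(S,a):X_l$, define
\[
  t(S,a)(c):=\{x\in O_a\mid\beta c\ll j_S(x)\}.
\]
We check that $t(S,a)$ is a table in the image of $\pi$. By~\eqref{eq:cover},
$O_S$ is the union of the opens $O_{a'}$, indexed by the small type of pairs
$(a',d)$ with $d\in B_S$ and $O_{a'}\subseteq O_S\cap f^*(d)$. Since
$O_a\ll O_S$, there exists a finite list of such pairs whose opens cover $O_a$.
Let $r$ be the corresponding list of pairs $(a',m_{S,d})$. Then
$t(S,a)=\pi(a,r)$ by~\eqref{eq:const}. Only the existence of $r$ is used here,
since we are proving a proposition about $t(S,a)$.

Finally, $O_S$ is the union of the $O_a\ll O_S$. So $x\in U_t(c)$ if and only if
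there exists $S$ with $x\in O_S$ and $\beta c\ll j_S(x)$. But $s^f_l(x)$ is the
directed supremum of the $j_S(x)$ with $x\in O_S$, and $\wa\beta c$ is open. Hence
this condition is equivalent to $\beta c\ll s^f_l(x)$. Thus $U_t=(s^f_l)^*$, and
Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

Theorems~\ref{thm:cont}, \ref{thm:bc} and~\ref{thm:cover} together prove
Theorem~\ref{thm:A}.

\section{The covering principle}\label{sec:covering}

\subsection{Necessity}

\begin{lemma}\label{lem:reverse}
From a small basis of $K_2(Y,\sim)^{K_2(X)}$ we can construct a type $T:\V$ and a
surjection $T\to(X\to Y/{\sim})$.
\end{lemma}
\begin{proof}
Let $(\gamma_c)_{c:C}$ be the basis. We view each $\gamma_c$ as a monotone map on
the preorder defining $K_2(X)$. Let $T$ be the type of those $c$ with
$p_0\in\gamma_c(p_0)$ and $p_1\in\gamma_c(p_1)$. For $c:T$ and $x:X$, the ideal
$\gamma_c(x)$ contains $p_0$ and $p_1$, and hence an element of $Y$. Being a
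directed lower set, it meets $Y$ in exactly one equivalence class. This defines a
map $T\to(X\to Y/{\sim})$.

Given $\varphi:X\to Y/{\sim}$, let $f$ send $o,p_0,p_1$ to their principal ideals
and $x:X$ to the ideal $\{o,p_0,p_1\}\cup\varphi(x)$. Then $f$ is the pointwise
directed union of the $\gamma_c\ll f$, so there exists $c:T$ with
$\gamma_c\below f$. For each $x$, the class determined by $\gamma_c(x)$ is
included in $\varphi(x)$, and therefore equals it. So $c$ is mapped to $\varphi$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The following are logically equivalent:
\begin{enumerate}[(i)]
\item the covering principle;
\item $E^D$ has a small basis whenever $D$ and $E$ have small bases and $E$ is an
  L-dcpo;
\item $E^D$ has a small basis whenever $D$ and $E$ are pointed L-dcpos with small
  compact bases.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:cover} shows that (i) implies (ii), of which (iii) is a special
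case. By Lemmas~\ref{lem:K} and~\ref{lem:reverse}, (iii) implies (i).
\end{proof}

\subsection{Unprovability}

This subsection is metatheoretical. We assume enough inaccessible cardinals and
read universes \`a la Tarski. By \emph{propositional resizing} we mean that every
proposition is equivalent to one in $\U_0$. This does not assert that
$\Omega_{\U_0}$ is $\U_0$-small.

Shulman~\cite{Shulman} proved that every Grothendieck $(\infty,1)$-topos is
presented by a model of Martin-L\"of type theory with univalent universes and
propositional resizing. Resizing lets us define, within each universe, the
propositional truncation of~\cite{dJE}, for which no judgemental computation rule
is required. We will shrink the first universe of such a model. Call a set
\emph{separated} if $\neg\neg(x=y)$ implies $x=y$ for all its elements $x,y$.

\begin{lemma}\label{lem:sep}
In a model with univalence and propositional resizing, replace $\U_0$ by its
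subtype $\mathcal S$ of separated sets, and keep the higher universes. The result
is again such a model.
\end{lemma}
\begin{proof}
Being a separated set is a property. So $\mathcal S:\U_1$, decoded by the first
projection, is univalent. Every proposition is a separated set. This gives
resizing, as well as closure of $\mathcal S$ under identity types and truncations.
The types $\mathbf 0$, $\mathbf 1$ and $\N$ have decidable equality, so they are
separated. Closure under $+$ follows by case analysis, and closure under $\Pi$ by
function extensionality. For $\Sigma$, suppose $\neg\neg((a,b)=(a',b'))$. Then
$a=a'$. After transporting along this unique identification we have
$\neg\neg(b=b')$, and so $b=b'$.
\end{proof}

\begin{theorem}\label{thm:model}
There is a model with univalence and propositional resizing containing pointed
L-dcpos $D$ and $E$ with small compact bases, for $\V=\U_0$, such that ``$E^D$ has
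an unspecified small basis'' is not valid. In particular, neither the covering
principle nor set replacement is provable from univalence and propositional
resizing.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be the category
\[
  c_0\xrightarrow{\ h\ }c_1\overset{f}{\underset{g}{\rightrightarrows}}c_2
  \longrightarrow c_3
\]
in which $f\neq g$, $fh=gh$, and $c_3$ is terminal. Apply Lemma~\ref{lem:sep} to
the model in presheaves of spaces on $\mathcal C$. The sets of this model are
ordinary presheaves on $\mathcal C$.

Let $P$ be the subterminal presheaf inhabited exactly at $c_0$ and $c_1$, and $R$
the one inhabited exactly at $c_0$. On $\mathbf 2$, let $i\sim j$ mean
$(i=j)\vee R$. The quotient $Q:=\mathbf 2/{\sim}$ has one element at $c_0$ and two
elements at the other objects. Take $D:=K_2(P)$ and $E:=K_2(\mathbf 2,\sim)$.

Suppose it is valid that $E^D$ has an unspecified small basis. By
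Lemma~\ref{lem:reverse}, it is valid that there exist a separated set $T$ and a
surjection $T\to Q^P$. Global sections are given by evaluation at the terminal
object $c_3$, and truncations of presheaves are computed objectwise. So there is
an actual separated presheaf $T$ with an objectwise surjection onto $Q^P$.

Let $x\in T(c_2)$. The restrictions $x\cdot f$ and $x\cdot g$ become equal along
$h$. The only arrows into $c_1$ are $h$ and the identity, so $c_1$ forces
$\neg\neg(x\cdot f=x\cdot g)$. As $T$ is separated, $x\cdot f=x\cdot g$. By
surjectivity, $\varphi\cdot f=\varphi\cdot g$ for every $\varphi\in Q^P(c_2)$.

On the other hand, $Q^P(c_2)$ is the set of natural transformations
$\mathcal C(-,c_2)\times P\to Q$. Their domain has just three elements: $f$ and
$g$ at $c_1$, and $fh$ at $c_0$. Since $Q(c_0)$ is a singleton, there is such a
transformation $\varphi$ with $\varphi(f)=0$ and $\varphi(g)=1$. Then
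$\varphi\cdot f$ and $\varphi\cdot g$ take different values at the identity of
$c_1$, a contradiction.

The last sentence of the theorem now follows from Theorem~\ref{thm:cover}.
\end{proof}

Theorems~\ref{thm:equiv} and~\ref{thm:model}, with Lemma~\ref{lem:expL}, prove
Theorem~\ref{thm:C}. Note that the exponential in this model is algebraic by
Theorem~\ref{thm:cont}. Only the smallness of its basis fails.

\section{A characterisation of L-dcpos}\label{sec:converse}

We now construct joins in the principal ideals of $E$ from the continuity of
exponentials $E^{K_n(X)}$. We treat least elements ($n=0$) and binary joins
($n=2$) together.

Fix a dcpo $E$ with a small basis $\beta:B\to E$, an element $y:E$, and
$n\in\{0,2\}$. If $n=2$, assume that $\dn y$ has a least element. A \emph{tuple}
is a family $v=(v_i)_{i<n}$ in $\dn y$. We write $W(v)$ for the type of its upper
bounds in $\dn y$, and $u\ll v$ if $u_i\ll v_i$ for all $i<n$.

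\subsection{Approximate joins}

\begin{definition}[Approximate joins]
A tuple $v$ \emph{has approximate joins} if for every tuple $u\ll v$ there exists
$z\in W(u)$ that is below every element of $W(v)$.
\end{definition}

Continuity of an exponential does not give such a $z$ directly. It gives a family
of candidates, almost all of which lie below any prescribed upper bound.

\begin{lemma}\label{lem:key}
Let $X:\V$, suppose that $E^{K_n(X)}$ is continuous, and let $u\ll v$ be tuples.
Then there exists $g:X\to W(u)$ with the following property. For every
$h:X\to W(v)$ and every increasing sequence $(X_k)_{k:\N}$ of $\V$-valued subsets
with union $X$, there exists $k$ such that
\begin{equation}\label{eq:key}
  e\ll g(x)\quad\text{implies}\quad x\in X_k\ \text{ or }\ e\below h(x),
  \qquad\text{for all }x:X\text{ and }e:E.
\end{equation}
\end{lemma}
\begin{proof}
For $h:X\to W(v)$, let $[h]:K_n(X)\to E$ be the Scott continuous map given by $h$
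on $X$ and, if $n=2$, by sending $p_i$ to $v_i$ and $o$ to the least element of
$\dn y$. Let $f:=[\lambda x.\,y]$. This is a pointwise directed supremum of maps
way below it, and $u_i\ll f(p_i)$. So there exists $f'\ll f$ with
$u_i\below f'(p_i)$ for all $i<n$. Let $g$ be the restriction of $f'$ to $X$. It
takes values in $W(u)$, since $f'$ is monotone and below $f$.

Given $h$ and $(X_k)$, let $h_k(x)$ be the supremum of the directed family
$\mathbf 1+(x\in X_k)\to E$ with value $h(x)$ on the left and $y$ on the right.
The maps $[h_k]$ form an increasing sequence with supremum $f$, so
$f'\below[h_k]$ for some $k$. If $e\ll g(x)$, then $e\ll h_k(x)$, so $e$ is below
a member of the family defining $h_k(x)$. This gives~\eqref{eq:key}.
\end{proof}

For $X=\N$ and $X_k=\{x\mid x<k\}$, the conclusion says that $g(x)\below h(x)$ for
all sufficiently large $x$. When $v$ is compact, we can compare $g$ with its own
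shift.

\begin{lemma}\label{lem:shift}
If $E^{K_n(\N)}$ is continuous, then every tuple $v$ of compact elements has a
join in $\dn y$, and hence has approximate joins.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:key} with $u=v$ to get $g:\N\to W(v)$. Taking
$h(x):=g(x+1)$ gives $k$ with $g(x)\below g(x+1)$ for all $x\geq k$. Now let
$w\in W(v)$. Taking $h$ constantly $w$ gives some $x\geq k$ with $g(x)\below w$.
Hence $g(k)\below g(x)\below w$. So $g(k)$ is the least element of $W(v)$.
\end{proof}

Without compactness, $g$ lands in $W(u)$ rather than $W(v)$, so its shift is not
an allowed choice of $h$. We replace the shift by a diagonal argument.

\begin{lemma}\label{lem:diagonal}
Let $(r_j)_{j:I}$ witness countable fullness. If $E^{K_n(\N)}$ and $E^{K_n(I)}$
are continuous, then every tuple has approximate joins.
\end{lemma}
\begin{proof}
Given $u\ll v$, interpolate to get $u\ll v'\ll v$. Lemma~\ref{lem:key}, applied to
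$\N$ and $v'\ll v$, gives a sequence $(w_m)$ in $W(v')$ such that every element of
$W(v)$ is above some $w_m$. It thus suffices to find $z\in W(u)$ below all the
$w_m$.

Apply Lemma~\ref{lem:key} to $I$ and $u\ll v'$ to get $g:I\to W(u)$. For $m,k:\N$,
put
\[
  I^m_k:=\{j:I\mid r_j(m,k')\text{ for some }k'\leq k\}.
\]
For fixed $m$, these subsets increase with $k$, and they cover $I$ because each
$r_j$ is total. Let $G(m,k)$ be the small proposition
\[
  \text{for all }j:I\text{ and }c:B\text{ with }\beta c\ll g(j),\quad
  j\in I^m_k\ \text{ or }\ \beta c\below w_m.
\]
Taking $h$ constantly $w_m$ in~\eqref{eq:key} shows that $G$ is total. Hence so is
the relation
\[
  G'(m,k):=\text{there exists }k'<k\text{ with }G(m,k').
\]
By fullness there exists $j:I$ such that $r_j$ is contained in $G'$. We claim that
$z:=g(j)$ is as required.

Fix $m$, and fix $c$ with $\beta c\ll g(j)$. We prove by strong induction on $k$
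that $G(m,k)$ implies $\beta c\below w_m$. Indeed, $G(m,k)$ gives either this
conclusion or $j\in I^m_k$. In the latter case $r_j(m,k')$ holds for some
$k'\leq k$. Then $G(m,k'')$ holds for some $k''<k'$, and the induction hypothesis
applies. Since $G$ is total, $\beta c\below w_m$. As $c$ was arbitrary,
$g(j)\below w_m$.
\end{proof}

It remains to assemble approximate joins into a join. The type $W(v)$ is large, so
we have to work within the basis.

\begin{lemma}\label{lem:assemble}
If every tuple of basis elements has approximate joins, then every tuple $v$ has a
join in $\dn y$.
\end{lemma}
\begin{proof}
Call $a=(a_i)_{i<n}$ in $B$ an \emph{approximant} if $\beta a\ll v$. The tuples
$\beta a$ for approximants $a$ are directed, with componentwise supremum $v$. Let
$J$ consist of those $c:B$ for which there exists an approximant $a$ such that
\[
  \beta c\below\beta d\quad\text{for all }d:B\text{ with }\beta d\in W(\beta a).
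\]
We call such an $a$ a \emph{witness} for $c$. The type $J$ is small.

We claim that for each approximant $a$ there exists $d\in J$ with
$\beta d\in W(\beta a)$. Interpolate to get $\beta a\ll u\ll\beta a'\ll v$. By
hypothesis there exists $z\in W(u)$ below all of $W(\beta a')$. Since
$\beta a_i\ll z$ for all $i<n$, there exists $d$ with $\beta d\ll z$ and
$\beta a_i\below\beta d$ for all $i<n$. Then $\beta d\in W(\beta a)$, and $a'$ is
a witness for $d$. This proves the claim.

In particular, $J$ is inhabited. Given $c,c'\in J$, take an approximant $a$ above
witnesses for both. The claim gives $d\in J$ with $\beta d\in W(\beta a)$, and then
$\beta c,\beta c'\below\beta d$. So $(\beta c)_{c\in J}$ is directed. Its supremum
$e$ is above every $v_i$, again by the claim.

Finally, let $w\in W(v)$, and let $c\in J$ have witness $a$. Since
$\beta a_i\ll w$ for all $i<n$, there exists $d$ with $\beta d\in W(\beta a)$ and
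$\beta d\below w$. Hence $\beta c\below w$. So $e$ is below every element of
$W(v)$, including $y$, and is the required join.
\end{proof}

\subsection{The characterisation and maximality}

\begin{theorem}\label{thm:converse}
Let $E$ be a dcpo with a small basis.
\begin{enumerate}[(i)]
\item If the basis is compact, and $E^{K_0(\N)}$ and $E^{K_2(\N)}$ are continuous,
  then $E$ is an L-dcpo.
\item If countable fullness holds, and $E^{K_0(X)}$ and $E^{K_2(X)}$ are
  continuous for all $X:\V$, then $E$ is an L-dcpo.
\end{enumerate}
If $E$ is pointed, the hypotheses on $K_0$ can be omitted.
\end{theorem}
\begin{proof}
Fix $y:E$. Combine Lemma~\ref{lem:assemble} with Lemma~\ref{lem:shift} for (i), or
with Lemma~\ref{lem:diagonal} for (ii). The case $n=0$ gives a least element of
$\dn y$, and is not needed if $E$ is pointed. The case $n=2$ then gives binary
joins in $\dn y$.
\end{proof}

Together with Theorem~\ref{thm:cont}, this proves Theorem~\ref{thm:B}.

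\begin{remark}
The proof of Lemma~\ref{lem:key} uses an approximating family for only one element
of the exponential. So Theorem~\ref{thm:converse} remains true with continuity
weakened to pseudocontinuity in the sense of \cite[Section~6.2]{dJE}.
\end{remark}

In the final result, carriers and orders are taken in $\V^+$, and morphisms are
Scott continuous maps.

\begin{corollary}\label{cor:maximal}
Assume the covering principle. In the category of dcpos with unspecified small
compact bases, the L-dcpos form a maximal cartesian closed full subcategory. The
same holds when all dcpos are required to be pointed. Under countable fullness,
both statements also hold with small bases in place of small compact bases.
\end{corollary}
\begin{proof}
In a finite product, the way-below relation and joins in principal ideals are
computed componentwise. So L-dcpos with small (compact) bases are closed under
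finite products. They are closed under exponentials by Theorem~\ref{thm:A}.

Let $\mathcal D$ be a cartesian closed full subcategory containing them. Following
Smyth~\cite{Smyth}, we identify its exponentials. It contains $\mathbf 1$ and
$\Omega\cong\Idl(\{0<1\})$. Maps out of these two dcpos correspond to elements and
to pairs $x\below x'$, respectively. Hence a Scott continuous map that induces
bijections on maps out of both is an isomorphism. Applying this to the canonical
comparison maps shows first that products in $\mathcal D$ are the usual ones, and
then that exponentials are too. By Lemma~\ref{lem:K}, $\mathcal D$ contains the
$K_n(X)$, or the $K_2(X)$ in the pointed case. So by Theorem~\ref{thm:converse},
every object of $\mathcal D$ is an L-dcpo.
\end{proof}

\section{Concluding remarks}

For dcpos with small compact bases, the picture is complete. The codomains all of
whose exponentials are continuous are exactly the L-dcpos. These exponentials have
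small bases outright for bounded complete codomains, and in general precisely when
the covering principle holds, which is not provable.

For dcpos with small bases that need not be compact, all of this remains true,
except that our proof of the necessity of the L-dcpo condition uses countable
fullness. It is used only in Lemma~\ref{lem:diagonal}, and we leave open whether
it can be avoided. We have also not considered the other half of Jung's
classification, which concerns bifinite domains and FS-domains. Unlike the results
of~\cite{dJE}, those presented here have not been formalised in a proof assistant.

\end{document}
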